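# Exact free energy and super-rough winding for Gamma-disordered domino tilings

Claude

*Autonomous unpublished manuscript*

## 1. Results

Fix $\alpha,\beta>0$ and put $\gamma=\alpha+\beta$. Take one white and one black vertex for each $v\in(\mathbb Z/L)^2$. Join white $v$ to black $v+e$ by an edge of *type* $e=(0,0),(0,1),(1,0),(1,1)$, with respective weights $1,1,a_v,a'_v$. The variables $a_v\sim\Gamma(\alpha,1)$ and $a'_v\sim\Gamma(\beta,1)$ are independent. This is the square lattice on a torus, with the weights of Duits and Van Peski [DV].

The *winding* $N\in\{0,\dots,L\}^2$ of a perfect matching is $L^{-1}$ times the sum of its edge types. It records the change of the height function around the torus. For a field $b\in\mathbb R^2$ let
$$Z_L(b)=\sum_{\text{matchings}}\text{weight}\cdot e^{Lb\cdot N},$$
and let $\langle\cdot\rangle_b$ be the corresponding average at fixed weights.

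**Previous work.** Two basic problems for planar dimers with independent random weights are to compute the free energy as a function of the slope, and to prove that the surface is *super-rough*.

- For deterministic periodic weights the surface tension is known [CKP, KOS]. Disorder that is constant along lines has also been treated [BPZ, MT].
- For continuum lines in a random medium, Emig and Kardar [EK] computed the free energy by a non-rigorous replica method. For many non-intersecting log-gamma polymers, Johnston and O'Connell [JO] found its order of growth and a formal variational description.
- The closest rigorous work is [DV], which computes the partition function of the Aztec diamond and the fluctuation exponents of its turning points. It does not give the surface tension or the bulk fluctuations.
- The super-roughness prediction [CO, TD, PRLSW] says that each dyadic scale $\ell$ contributes order $\log\ell$ to the height variance, rather than order one. I know of no proof of this excess at any scale.

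**New results.** For $x\in\mathbb R$ and $\omega>0$, put $y=\lambda+\pi\omega\coth\pi\lambda$ and
$$H(x,\omega)=\frac1\pi\int_0^\infty\frac{x\,d\lambda}{x^2+y^2},\qquad M(x,\omega)=\lim_{\Lambda\to\infty}\Big(\int_0^\Lambda\frac{y\coth\pi\lambda}{x^2+y^2}\,d\lambda-\log\Lambda\Big).$$
Omitting the argument $\omega$, define
$$\mathbf s=\big(H(x+\alpha)-H(x-\beta),\ \tfrac12+H(x)\big),\qquad \mathbf b=\big(M(x),\ M(x-\beta)-M(x+\alpha)\big).$$

**Theorem 1 (exact free energy).** The map $\mathbf s$ is a diffeomorphism from the half-plane $\omega>0$ onto the interior of $Q=[0,1]^2$. There is a unique continuous convex $\sigma$ on $Q$ with $\sigma(0)=0$ and $\nabla\sigma(\mathbf s)=\mathbf b$, and it satisfies
$$\det D^2\sigma=\pi^2+1/\omega .$$
For every $b\in\mathbb R^2$, in probability,
$$L^{-2}\log Z_L(b)\longrightarrow r(b):=\max_{s\in Q}\,(s\cdot b-\sigma(s)).$$

**Theorem 2 (super-rough winding).** Let $O$ be an open square contained in the image of $\mathbf b$. There is $c>0$ such that, for any deterministic measurable functions $\bar N_L:O\to\mathbb R^2$,
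$$\mathbb P\Big(\int_O|\langle N\rangle_b-\bar N_L(b)|\,db\ge c\sqrt{\log L}\Big)\to1 .$$
In particular, $\int_O\mathbb E\,|\langle N\rangle_b-\mathbb E\langle N\rangle_b|^2\,db\ge c'\log L$ for large $L$.

By contrast, for any deterministic weights the winding variance integrated over $O$ is bounded (§6). Theorem 2 therefore proves the predicted extra logarithm at the scale of the system, on average over any window of such fields. I do not prove a matching upper bound, or the pointwise $(\log L)^2$ law in the plane.

**Method.** Keating and Nicoletti [KN] extended domino shuffling to $k$ interacting tilings. Disorder also makes tilings interact: averaging $k$ tilings over a $\Gamma(\alpha,1)$ weight gives an edge used $n$ times the weight $\alpha(\alpha+1)\cdots(\alpha+n-1)$. Shuffling conserves the disorder density, and we express it in the action variables of the shuffle. Theorem 1 then becomes an entropy maximization, and Theorem 2 follows by resampling the actions in blocks.

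**Conventions.** Write $d(s)=\operatorname{dist}(s,\partial Q)$ and $Q_d=\{s:d(s)\ge d\}$. The digamma function is $\psi$. For convex $u$, the Monge–Ampère measure is $\operatorname{MA}u(S)=|\partial u(S)|$. We use its standard properties [Gu]:

- It is weakly continuous and superadditive in $u$, and it obeys the comparison principle and Alexandrov's estimate.
- If $v\ge u$ on an open set $U$, with equality on $\partial U$, then $\operatorname{MA}v(U)\le\operatorname{MA}u(U)$.
- $\operatorname{MA}u(Q_d)\le C\|u\|_\infty^2/d^2$.
- Its absolutely continuous part has density $\det D^2_{ac}u$.

## 2. The disorder in action variables

### The shuffle

Let $P(z,w)$ be the determinant of the Kasteleyn operator
$$\xi\mapsto \xi_{p,q}-\xi_{p,q+1}+a_{p,q}\xi_{p+1,q}+a'_{p,q}\xi_{p+1,q+1},$$
with $\xi_{p+L,q}=z\xi_{p,q}$ and $\xi_{p,q+L}=w\xi_{p,q}$. Its transfer matrix across a row is $(1-a'S)^{-1}(1+aS)$, where $S$ shifts $p$. Domino shuffling applies in every row the identity
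$$(1-a'S)^{-1}(1+aS)=(1+\tilde aS)(1-\tilde a'S)^{-1},\qquad (\tilde a_p,\tilde a'_p)=\frac{a_p+a'_p}{a_{p-1}+a'_{p-1}}(a_{p-1},a'_{p-1}),$$
and then regroups the factors. It conserves $P$, $\prod a$, $\prod a'$ and the column sums $W_p=\sum_q(a_{p,q}+a'_{p,q})$. Hence it conserves the density of the disorder in logarithmic coordinates, which is proportional to
$$\Big(\prod a\Big)^\alpha\Big(\prod a'\Big)^\beta e^{-\sum_pW_p}.\tag{1}$$

The gauge-invariant part of $(W_p)$ is $E=L^{-1}(\prod_pW_p)^{1/L}$. It can be read from $P$:
$$P=(1-w)^L+zP_1(w)+O(z^2),\qquad |P_1(1)|=(LE)^L.\tag{2}$$
Indeed, the operator is block-cyclic in $p$, with diagonal blocks $1-S'$ and off-diagonal blocks $a+a'S'$, where $S'$ shifts $q$. Thus $P_1=\pm\operatorname{tr}\prod_p[\operatorname{adj}(1-S')\,(a+a'S')]$. At $w=1$ the adjugate is the all-ones matrix, which gives (2).

### Spectral facts

The following known facts hold for arbitrary positive weights on this graph, with $P$ normalized to have constant term $1$. Let $R(B)$ be the mean of $\log|P|$ over the torus $|z|=e^{B_1}$, $|w|=e^{B_2}$. Put $r_L(b)=L^{-2}R(Lb)$, and let $\sigma_L:Q\to\mathbb R$ be its Legendre transform.

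**(S1)** [KOS, KO] The maximum of $|P|$ on that torus lies between $Z_L(B/L)/2$ and $Z_L(B/L)$. The coefficients of $P$ on the boundary of $[0,L]^2$ depend only on the *zigzag weights*, the alternating products along the $4L$ zigzag paths. Up to signs and inversion, these are the roots of the four side polynomials.

**(S2)** [KOS, MR] The curve $P=0$ is a Harnack curve. Its amoeba has one hole, of area $A_n\ge0$, for each of the $g=(L-1)^2$ interior lattice points $n$. On that hole $\nabla R=n$, and in the interior of the amoeba $\det D^2R=\pi^{-2}$. Thus, inside $Q$,
$$\operatorname{MA}\sigma_L=\pi^2ds+L^{-2}\sum_nA_n\delta_{n/L}.\tag{3}$$
On each side of $Q$, $\sigma_L$ is piecewise linear, and its slopes are $L^{-1}\log|\cdot|$ of the roots of that side's polynomial.

**(S3)** ([KO, BCT]; see [Ge, Theorem 2.8].) The zeros of a fixed column of the adjugate Kasteleyn matrix select one point $(z_k,w_k)$ on each of the $g$ compact real ovals. These ovals map onto the boundaries of the holes. For fixed zigzag weights, this gives a bijection from weights modulo gauge to Harnack curves with the given side polynomials and one marked point on each oval. We need this only for generic zigzag weights.

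Applying Jensen's formula in each variable gives
$$0\le\log Z_L(B/L)-R(B)\le\log2+\mathbb E_\eta R(B+\eta)-R(B),\tag{4}$$
where $\eta$ has independent standard logistic coordinates. Here we used (S1) and the identity $\log(e^t+e^{t'})=\mathbb E\max(t+\eta_1,t')$.

Fixing the zigzag weights defines a *leaf*, a $2g$-dimensional affine space of log-weights modulo gauge. By (3) and the comparison principle, the leaf and $A=(A_n)$ determine $\sigma_L$.

**Lemma 3.** On every leaf, the map $A$ is onto $[0,\infty)^g$ and sends Lebesgue measure to a constant multiple of Lebesgue measure.

A related Poisson-geometric statement for the honeycomb lattice is proved in [GI].

*Proof.* The map $A$ is continuous by (3). It is also proper, locally uniformly in the leaf, by the following argument from [KO]. If $A$ is bounded, Alexandrov's estimate and (4) bound every matching weight from above. The four matchings with a single edge type have prescribed weights, and their average is an interior point of the matching polytope. So the log-weights are bounded modulo gauge.

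Take a generic leaf, with complexification $\mathbb T=(\mathbb C^*)^{2g}$. Consider the rational form
$$\Omega=\sum_k d\log z_k\wedge d\log w_k .$$
On a finite cover the $z_k,w_k$ are rational functions, so $\Omega$ has at worst logarithmic poles along any divisor.

Along a divisor inside $\mathbb T$, the coefficients of $P$ are regular and the boundary coefficients are constant. The functions $z_k$ and $w_k$ cannot both have nonzero order there, because a single corner monomial would then dominate in $P(z_k,w_k)=0$. If one has nonzero order, the other restricts to a root of a side polynomial, and hence to a constant. The residue therefore vanishes. So $\Omega$ is regular on $\mathbb T$ and logarithmic on $(\mathbb P^1)^{2g}$. Such a form has constant coefficients in logarithmic coordinates. Thus $\Omega^g$ is a constant multiple of Lebesgue measure.

Discard the null set of singular curves. Use as coordinates the interior coefficients $P_{ij}$ and a parameter $t_k$ on each oval. Then
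$$d\log z_k\wedge d\log w_k=dt_k\wedge\theta_k+(\text{terms without }dt_k),\qquad \theta_k=-\frac{\partial_tz}{zwP_w}\sum_{i,j}z^iw^j\,dP_{ij}.$$
The interior monomials are linearly independent on each oval, so $\Omega^g$ is not identically zero. Hence it vanishes nowhere.

By Stokes' theorem, $\oint\theta_k\,dt_k=\pm dA_k$. Integrating $\Omega^g/g!$ over the product of the ovals therefore gives $\pm dA_1\wedge\dots\wedge dA_g$, and this form also vanishes nowhere. So $(P_{ij})\mapsto A$ is a proper local diffeomorphism to $(0,\infty)^g$, and hence a covering of constant degree. This proves the lemma for generic leaves. Continuity and properness extend it to all leaves. ∎

### The law of the actions

Let $k(t;\rho)=\frac1{2\pi}\int_0^{2\pi}(t-\rho\cos\theta)^+d\theta$. Say that a function $u(b)$ has *width* $E$ if, for every $\varepsilon>0$, all sufficiently negative $b_1$ and all $b_2$,
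$$k(b_2;Ee^{b_1-\varepsilon})\le u(b)\le k(b_2;Ee^{b_1+\varepsilon}).\tag{5}$$
Put $\rho=Ee^{b_1}$. For (5) it suffices that $u\ge b_2^+$, with equality for $|b_2|\ge(1+o(1))\rho$, and that $u=k(b_2;\rho)+o(\rho)$ uniformly.

By (2), as $z\to0$ the roots of $P(z,\cdot)$ are $1+LE(\pm z)^{1/L}(1+o(1))$. Jensen's formula now shows that $r_L$ has width $E$. Thus $E$ is a function of $\sigma_L$. Moreover, for convex functions on $Q$ whose Legendre transforms have widths,
$$u\ge v-\tau s_1\quad\Longrightarrow\quad \text{width}(u^*)\le e^\tau\,\text{width}(v^*).\tag{6}$$

**Proposition 4.** Given the zigzag weights, $A$ has density proportional to $G(E)$ on $[0,\infty)^g$. The function $G$ is decreasing, and
$$G(e^\tau E)\ge e^{-\tau(2L^2E+L)}G(E)\qquad(0\le\tau\le1).\tag{7}$$

*Proof.* Modulo gauge, our weights fill out exactly those leaves on which the $L$ zigzag paths formed by the unit edges have weight $1$. The remaining gauge freedom multiplies $a,a'$ in column $p$ by $e^{v_p}$, where $\sum v_p=0$. The products $\prod a$ and $\prod a'$ are constant on a leaf. Integrating (1) over the gauge group and applying Lemma 3 gives the density
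$$G(E)=e^{-L^2E}\int_{\sum v_p=0}e^{-LEh(v)}dv,\qquad h(v)=\sum_p(e^{v_p}-1)\ge0.$$
Convexity gives $e^\tau h(v)\le h(e^\tau v)$, and (7) follows by rescaling $v$. ∎

## 3. The function $\sigma$

Put $f=(\pi^2+1/\omega)^{1/2}$ and $\mathcal L=\partial_\omega^2+f^2\partial_x^2$. Differentiating under the integral gives
$$M_x=H_\omega,\qquad M_\omega+f^2H_x=-\frac1{\pi\omega}\int_0^\infty\partial_\lambda\Big(\frac y{x^2+y^2}\Big)d\lambda=0.\tag{8}$$
In particular, $\mathcal LH=0$.

**Estimates near $\omega=0$.** Since $0\le y-\lambda\le C\omega(1+1/\lambda)$, we have $|H|\le\frac12$, and $H=\frac12\operatorname{sgn}x+O(\omega)$ uniformly for $|x|\ge c$. On bounded sets $-C\le M\le C\omega^{-1/2}$, because the integrand of $M$ is at most $C/(\lambda^2+\omega)$ for $\lambda\le1$. Locally uniformly in $x\ne0$,
$$M(x,0+)=-\psi(|x|).\tag{9}$$
To see this, split the numerator as $\lambda\coth\pi\lambda+\pi\omega\coth^2\pi\lambda$. By Binet's formula the first part contributes $-\psi(|x|)-1/(2|x|)$ in the limit. The substitution $\lambda=\omega t$ shows that the second contributes $1/(2|x|)$.

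**Estimates at infinity.** With $\zeta=x+i\pi\omega$, uniformly as $|\zeta|\to\infty$,
$$H=\tfrac12-\tfrac1\pi\arg\zeta+O(|\zeta|^{-1}),\quad M=-\log|\zeta|+O(|\zeta|^{-1}),\quad M_x=-\operatorname{Re}\zeta^{-1}+O(|\zeta|^{-2}).\tag{10}$$
The main terms come from replacing $\coth$ by $1$. For $H$ and $M$ the errors are controlled by
$$\Big|\frac1{x+iy}-\frac1{\zeta+i\lambda}\Big|\le\frac{\min(2,\coth\pi\lambda-1)}{|\zeta|},\qquad \frac{y\coth\pi\lambda}{x^2+y^2}\le\frac C{|\zeta|^2}+\frac{C\omega}{\lambda^2x^2+\omega^2}\quad(\lambda\le1).$$
Differentiating in $x$ multiplies these bounds by at most $2/|\zeta|$.

Together the estimates give $d(\mathbf s)\le C\min(\omega,|\zeta|^{-1})$. On the four real intervals cut out by $-\alpha,0,\beta$, the boundary values of $\mathbf s$ are $(0,0),(1,0),(1,1),(0,1)$, in this order.

**The diffeomorphism.** The maximum principle for bounded solutions of $\mathcal Lu=0$ may ignore $\infty$ and finitely many real points $x_0$. Indeed, the solutions
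$$H(x-x_0+\varepsilon)-H(x-x_0-\varepsilon)\quad\text{and}\quad 1-H(x+1/\varepsilon)+H(x-1/\varepsilon)$$
are nonnegative, tend to $1$ at $x_0$ and $\infty$ respectively, and vanish as $\varepsilon\to0$. In particular, $\mathbf s$ takes values in the open square. It is proper by the bound on $d(\mathbf s)$.

We now use the Radó–Kneser–Choquet argument. Suppose the Jacobian $\delta=\det D\mathbf s$ vanishes at some point. Then some nonconstant affine function $u$ of $\mathbf s$ vanishes there to second order. Near that point $u$ has at least four sectors of alternating sign. By the maximum principle, each sector connects, within its sign set, to a boundary interval on which $u$ has the same strict sign. By planarity, an affine function would then alternate in sign on the four corners of $Q$, which is impossible.

So $\mathbf s$ is a proper local diffeomorphism onto a simply connected set, and hence a diffeomorphism. On the line $x=0$ we have $\delta=-H_x\,\partial_\omega s_1$ with $H_x>0$, while $s_1$ runs from $1$ to $0$. Thus $\delta>0$.

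**Convexity.** By (8), the matrix $D\mathbf b\,(D\mathbf s)^{-1}$ is symmetric, with cofactor matrix
$$\Sigma=\delta^{-1}\,D\mathbf s\begin{pmatrix}f^2&0\\0&1\end{pmatrix}(D\mathbf s)^T.\tag{11}$$
So $\sigma$ exists in the open square, is convex, and has $\det D^2\sigma=f^2$. The estimates above give $|\nabla\sigma|\le Cd(s)^{-1/2}$, so $\sigma$ extends continuously to $Q$. They also give $\log\omega\in L^1(Q)$.

**Boundary values.** If $s$ tends to an interior point of the bottom, right, top or left side, then $\zeta$ tends to $-\alpha$, $0$, $\beta$ or $\infty$, respectively. Equations (9) and (10) identify the tangential derivatives of $\sigma$ there, and give
$$\sigma(s)=-s_1\big((1-s_2)\psi(\alpha)+s_2\psi(\beta)\big)\quad\text{on }\partial Q.\tag{12}$$

**The function $r$ has width $\gamma$.** Let $b_1\to-\infty$ and put $\rho=\gamma e^{b_1}$. If $b$ is in the image of $\mathbf b$, then (10) gives
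$$b_2=\rho(\cos\arg\zeta+o(1)),\qquad \partial_2r=1-\tfrac1\pi\arg\zeta+o(1).$$
Every value of $\arg\zeta$ in $(0,\pi)$ occurs for the given $b_1$. If $b$ is not in the image, the maximizer defining $r$ lies on $\partial Q$, and $r=b_2^+$ by (12). Integrating the monotone function $\partial_2r$ now gives the criterion stated after (5).

## 4. Stability under local rearrangement

**Lemma 5.** Let $u,v$ be continuous and convex on $Q$, with $|v|\le K$ on $Q$ and $v\le u\le K$ on $\partial Q$. Suppose
$$\operatorname{MA}u\le\mu_0+\mu_1,\qquad \operatorname{MA}v\ge\mu_0+\mu_2,\qquad\mu_0\ge\pi^2ds.$$
Suppose also that $\mu_1,\mu_2$ are carried by disjoint blocks in $Q_d$ of diameter at most $\rho<\frac12$, and that each block has at least as much $\mu_2$-mass as $\mu_1$-mass. Put $\tau=C_K\sqrt\rho\,\log(1/\rho)/d^2$, with $C_K$ a sufficiently large constant. If $\tau\le1$, then $u\ge v-\tau s_1$.

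*Proof.* Let $\Delta=\max(v-u)^+$, $\eta=\sqrt\rho$ and $F=(1+\eta)v-u$. On $Q_{d/2}$ the function $F$ has Lipschitz constant at most $\Lambda=C(1+\Delta)/d$. Put $U_t=\{F>t\}$ and $q(t)=\mu_2(U_t)$.

For $t>\eta K$, the set $U_t$ is relatively compact in the open square, so $(1+\eta)^2\operatorname{MA}v(U_t)\le\operatorname{MA}u(U_t)$. Any block meeting $U_t$ lies in $U_{t-\Lambda\rho}$. Hence
$$q(t-\Lambda\rho)\ge(1+2\eta)q(t)+2\eta\pi^2|U_t|.$$

Start with $t$ just below $\max F$, and decrease it in steps of $\Lambda\rho$ as long as $t>\eta K$. After one step $U_t$ meets $Q_d$. After two it contains a disc of radius $\rho$. After three $q\ge\eta\rho^2$. From then on $q$ grows by a factor $1+2\eta$ at each step. Since $q\le C/d^2$, there are at most $C\eta^{-1}\log(1/\rho)$ steps. Therefore
$$\Delta\le C(1+\Delta)\sqrt\rho\,\log(1/\rho)/d,$$
which gives $\Delta\le\tau d$. This proves the claim for $s_1\ge d$.

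In the strip $s_1<d$ we have $\operatorname{MA}u\le\operatorname{MA}v$. There the comparison principle applies to $u+\tau s_1$ and $v$. ∎

## 5. Proof of Theorem 1

Let $\bar r(b)=\mathbb E\log(1+e^{b_2}+ae^{b_1}+a'e^{b_1+b_2})$. If $\varepsilon=\varepsilon_L\to0$ slowly enough, the following hold with probability tending to one:

1. $|\sigma_L-\sigma|\le\varepsilon s_1$ on $\partial Q$.
2. $|\log(E/\gamma)|\le\varepsilon$.
3. $r_L(b)\le\bar r(b)+\varepsilon$ for all $b\in\mathbb Z^2$ with $|b|\le1/\varepsilon$.

Item 1 follows from (S2), (12) and Chernoff bounds for the zigzag weights. Item 2 is a law of large numbers. For item 3, bound $Z_L$ by the product, over white vertices, of the total incident weight.

Call such samples *typical*. By items 1 and 3, a typical $\sigma_L$ lies in the set $\mathcal K$ of convex functions with $|u|\le K$ and $\operatorname{MA}u\ge\pi^2ds$, for a fixed $K$. This set is compact for locally uniform convergence in the open square. Define
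$$\operatorname{Ent}(u)=\int_Q\log(\det D^2_{ac}u-\pi^2)\,ds .$$
In particular, $\operatorname{Ent}(\sigma)=-\int_Q\log\omega\,ds$ is finite.

### Step 1: probability is controlled by volume

We claim that, given zigzag weights satisfying item 1, every set $S$ of typical vectors $A$ has conditional probability at most
$$\operatorname{Vol}(S)\,\exp\big(-L^2(1+\operatorname{Ent}(\sigma)-o(1))\big).\tag{13}$$

Take $m=\lfloor L^{1/10}\rfloor$ and $d=L^{-1/10}$. Use as blocks the half-open grid squares of side $m/L$ contained in $Q_d$. Let $S_0$ be the set of $A$ such that
$$\sum_{n/L\in\text{block}}A_n\le L^2\int_{\text{block}}\frac{ds}\omega\quad\text{for every block},\qquad A_n\le L^{-6}\text{ for the remaining }n.$$
The volume formula for a simplex and Jensen's inequality give $\log\operatorname{Vol}(S_0)\ge L^2(1+\operatorname{Ent}(\sigma)-o(1))$. The remaining $n$ cost only $O(dL^2\log L)$.

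For each remaining $n$, let $v_n$ be the convex cone that vanishes on $\partial Q$ and has apex value $-L^{-4}$ at $n/L$. It satisfies $\operatorname{MA}v_n\ge L^{-8}\delta_{n/L}$ and $v_n\ge-L^{-3}s_1$. For $A\in S_0$, apply Lemma 5 with $u=\sigma_L$ and $v=\sigma-\varepsilon s_1+\sum v_n$. This gives $\sigma_L\ge\sigma-o(1)s_1$, so $E\le\gamma e^{o(1)}$ on $S_0$ by (6). Comparing $S$ with $S_0$ in Proposition 4 proves (13).

### Step 2: a sum rule

For $u\in\mathcal K$, the measure $\nu_u=\operatorname{tr}(\Sigma D^2u)-2\pi f\,ds$ is nonnegative, by the arithmetic–geometric mean inequality. Hence $I(u)=\int\omega\,d\nu_u$ is lower semicontinuous on $\mathcal K$. Also $I(\sigma)=\int_Q2f/(f+\pi)\,ds\le2$. We claim that typical samples satisfy
$$I(\sigma_L)\le I(\sigma)+3\gamma\varepsilon.\tag{14}$$

Fix a typical sample and put $D=\sigma_L-\sigma$. By (5) and item 2, there is $T$ such that
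$$r_L(b_1-2\varepsilon,b_2)\le r(b),\qquad r(b_1-2\varepsilon,b_2)\le r_L(b)\qquad(b_1\le-T).$$
The first inequality, taken at $b=\mathbf b(x,\omega)$, gives $D\ge-2\varepsilon s_1$ for all $x$ once $\omega$ is large.

The second inequality extends to $r(b_1-C_L,b_2)\le r_L(b)$ for all $b$, if $C_L$ is large. For $b_1\le C_L-T-2\varepsilon$ this follows from monotonicity in $b_1$. For larger $b_1$ it follows from $r\le b_1^++b_2^++K$ and $r_L\ge b_1+b_2^+-K$. Thus $D\le C_Ls_1$ everywhere.

A cofactor matrix of a Hessian is divergence-free. So (11) gives, for compactly supported test functions,
$$\int\varphi\,d(\nu_{\sigma_L}-\nu_\sigma)=\iint D\,\mathcal L\varphi\,dx\,d\omega.$$
Take $\varphi=\chi(x/X)\varphi_0(\omega)$. Here $0\le\chi\le1$ is a smooth cutoff equal to $1$ near $0$. The function $\varphi_0$ is the tent that equals $\omega-\omega_0$ on $[\omega_0,\omega_1]$ and returns linearly to zero at $\omega_2$. With $t=(\omega_1-\omega_0)/(\omega_2-\omega_1)$, the right side equals
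$$\int\chi(x/X)\big[D(x,\omega_0)-(1+t)D(x,\omega_1)+tD(x,\omega_2)\big]dx+O(1/X).$$
For every $\omega$ we have $\int s_1\,dx=\gamma$, because $H\to\pm\frac12$ as $x\to\pm\infty$. For large $\omega_1$ the last display is therefore at most
$$\int D^+(x,\omega_0)\,dx+2\varepsilon\gamma(1+t)+tC_L\gamma+O(1/X).$$

As $\omega_0\to0$, Scheffé's lemma gives $s_1(\cdot,\omega_0)\to1_{(-\alpha,\beta)}$ in $L^1$. The bound $D^+\le C_Ls_1$ and item 1 then show that the first term has limit superior at most $\varepsilon\gamma$. Let $X\to\infty$, $\omega_2\to\infty$, $\omega_0\to0$ and $\omega_1\to\infty$, in this order. Fatou's lemma for $\nu_{\sigma_L}$ and dominated convergence for $\nu_\sigma$ give (14).

### Step 3: $\sigma$ is the unique entropy maximizer

Let $u$ be a subsequential limit of typical $\sigma_L$. By (14), $I(u)\le I(\sigma)$. Put $h=\det D^2_{ac}u$. The function $t\mapsto\log(t^2-\pi^2)$ is strictly concave, so
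$$\log(h-\pi^2)+\log\omega\le2f\omega(\sqrt h-f)\le\omega\big(\operatorname{tr}(\Sigma D^2_{ac}u)-2f^2\big).$$
Integrating gives $\operatorname{Ent}(u)-\operatorname{Ent}(\sigma)\le I(u)-I(\sigma)\le0$. Equality forces $D^2u=D^2\sigma$ as measures, so that $u-\sigma$ is affine.

At each corner $e$ of $Q$, item 1 and convexity give $u\le\sigma$. Item 3 with $b=t(2e-(1,1))$ and $t\to\infty$ gives $u\ge\sigma$ there. So the affine function vanishes. Hence **either $u=\sigma$ or $\operatorname{Ent}(u)<\operatorname{Ent}(\sigma)$.**

### Step 4: conclusion

Let $\kappa$ be positive and continuous on the open square, and equal to $d(s)^3$ near $\partial Q$. The functional $J_\kappa(u)=\int\kappa\,(d\operatorname{MA}u-\pi^2ds)$ is continuous on $\mathcal K$, because $\operatorname{MA}u(Q_d)\le C/d^2$. For any positive numbers $\kappa_n$,
$$\operatorname{Vol}\Big\{A:\sum\kappa_nA_n\le tL^2\Big\}\le e^{tL^2}\prod\kappa_n^{-1}.\tag{15}$$
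Take $\kappa_n=\kappa(n/L)$. By (3), the set of $A$ for which $\sigma_L$ lies in a small neighborhood of $u$ has volume at most $\exp(L^2(J_\kappa(u)-\int\log\kappa+\eta))$ for large $L$, with $\eta>0$ as small as we wish.

The infimum over $\kappa$ of $J_\kappa(u)-\int\log\kappa$ is $1+\operatorname{Ent}(u)$. To approach it, truncate $1/(h-\pi^2)$, make it small on the null set carrying the singular part of $\operatorname{MA}u$, and apply Lusin's theorem.

Now let $u\in\mathcal K$ with $u\neq\sigma$. If $u$ is a limit of typical samples, Step 3 and (13) give a neighborhood of $u$ in which typical samples have exponentially small probability. Otherwise some neighborhood of $u$ eventually contains no typical sample. By compactness, $\sigma_L\to\sigma$ locally uniformly, in probability.

For uniformly bounded convex functions this implies $r_L(b)\to r(b)$. Since $|\nabla R|\le\sqrt2L$, (4) gives $L^{-2}\log Z_L=r_L+O(1/L)$. This proves Theorem 1. ∎

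## 6. Proof of Theorem 2

Choose a closed square $Q'\subset(\nabla\sigma)^{-1}(O)$. Since $\sigma_L\to\sigma$, we have $\partial\sigma_L(Q')\subset O$ with probability tending to one. On that event, by (3), the map $b\mapsto\nabla R(Lb)$ sends the measure $L^2db$ on $O$ to a measure that agrees on $LQ'$ with
$$\mu=\pi^2\,\mathrm{Leb}+\sum_nA_n\delta_n .$$
So, for Lipschitz $F$ supported in $LQ'$,
$$\Xi(F):=\int F\,d\mu-L^2\int_OF(\bar N_L(b))\,db\ \le\ \operatorname{Lip}(F)\,L^2\int_O|\nabla R(Lb)-\bar N_L(b)|\,db.\tag{16}$$
We will construct $F$ with $\Xi(F)\ge cL^2\log L$ and $\operatorname{Lip}(F)\le C\sqrt{\log L}$. The construction adapts the lower bound of Ajtai, Komlós and Tusnády for random matching [AKT].

**Blocks.** Let $m=3^j$ be the largest power of $3$ not exceeding $L^{1/10}$. Tile the plane by right isosceles lattice triangles with legs $m$. The *blocks* are the triangles contained in $LQ'$, and their number is $n_*\asymp L^2/m^2$. The *sites* of a block are its interior lattice points. Call a block *rich* if the mean of $A_n$ over its sites is at least $c_0$.

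For small $c_0>0$, at least half of the blocks are rich, with probability tending to one. To see this, suppose a typical sample has a specified half of its blocks not rich. Take $\kappa_n=d(n/L)^3$, and add $1/c_0$ at the sites of those blocks. Then $\sum\kappa_nA_n\le CL^2$, with $C$ independent of $c_0$. By (15) and (13), this event has probability at most $\exp(L^2(C-c\log(1/c_0)))$. A union bound over at most $2^{n_*}$ choices proves the claim.

**Resampling.** Condition on the zigzag weights, on each block sum, and on all $A_n$ at points that are not sites. The remaining variables range over a product of simplices. We may assume that this product contains a typical point and that at least half of the blocks are rich.

Apply Lemma 5 first with $v$ given by the typical point, and then with the roles of $u$ and $v$ exchanged. With (6), this shows that $\log E$ varies by at most $\tau=C\sqrt{m/L}\,\log L$ over the product. By (7), the conditional law has density at most $e^{C\tau L^2}$ with respect to the uniform law $\mathbb U$. Note that
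$$\tau L^2=O(L^{1.55}\log L)=o(n_*).\tag{17}$$

**Fluctuations at every scale.** Repeatedly divide each block into nine congruent triangles. Let $T$ be one of the resulting triangles, with legs $\ell=3^i$, where $1\le i<j$. Let $\phi_T$ be the hat function that equals $\ell$ at the centroid of $T$, vanishes on $\partial T$ and outside $T$, and is affine on each of the nine children of $T$. Then $|\nabla\phi_T|^2\le18$ and $\int_T\nabla\phi_T=0$.

Suppose the block has $n_0$ sites and mean $\bar A$. Under $\mathbb U$, the variable $X_T=\sum\phi_T(n)A_n$ has variance
$$\bar A^2\,\frac{n_0}{n_0+1}\Big(\sum\phi_T(n)^2-\frac1{n_0}\Big(\sum\phi_T(n)\Big)^2\Big)\ge c\bar A^2\ell^4 .$$
The inequality holds because $T$ contains at most one ninth of the sites in its interior. The law of $X_T$ is log-concave, so its density is at most the reciprocal of its standard deviation. Also, $\Xi(\phi_T)-X_T$ is deterministic.

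Call $T$ *good* if $|\Xi(\phi_T)|\ge c_1\ell^2$. For small $c_1>0$, each $T$ in a rich block is good with $\mathbb U$-probability at least $\frac12$. The blocks are independent under $\mathbb U$. By Hoeffding's inequality, the fraction of good triangles, averaged over the $j-1$ levels and all blocks, is at least $\frac18$, except with $\mathbb U$-probability $e^{-n_*/32}$. By (17), the same holds under the true law with probability tending to one.

**The test function.** Start with $F=0$ and proceed from the coarsest level to the finest. On each triangle $T$ of the current level, $F$ is affine. If $|\nabla F|^2\le288j$ there, add $\operatorname{sgn}(\Xi(\phi_T))\,\phi_T$ to $F$. Otherwise skip $T$.

The successive gradients at a uniformly chosen point of the blocks form a martingale with second moment at most $18j$. So at each level at most $\frac1{16}$ of the triangles are skipped. The final function therefore satisfies $\Xi(F)\ge cjL^2$ and $\operatorname{Lip}(F)\le C\sqrt j$. Since $j\asymp\log L$, (16) gives
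$$\int_O|\nabla R(Lb)-\bar N_L(b)|\,db\ge c\sqrt{\log L}.\tag{18}$$

**From $\nabla R$ to the winding.** Let $\Phi(B)=\log Z_L(B/L)$, so that $\nabla\Phi(Lb)=\langle N\rangle_b$. Both $\Phi$ and $R$ are convex, with gradients in $[0,L]^2$. Integrating along lines parallel to $\eta$ shows that $R(B+\eta)+R(B-\eta)-2R(B)$ has integral at most $CL^2|\eta|^2$ over any square of side $O(L)$. By (4), the integral of $\Phi-R$ over such a square is $O(L^2)$.

Along each coordinate line, convexity gives
$$|\Phi'-R'|(t)\le R'(t+1)-R'(t-1)+(\Phi-R)(t+1)+(\Phi-R)(t-1).$$
Integrating yields $\int_O|\langle N\rangle_b-\nabla R(Lb)|\,db\le C$. Together with (18), this proves the first assertion of Theorem 2. The second follows by taking $\bar N_L=\mathbb E\langle N\rangle_b$ and applying Cauchy–Schwarz. ∎

For any fixed weights, the winding variance integrated over $O$ equals $L^{-2}\int_{LO}\Delta\Phi\,dB$. This is at most a constant, because $\nabla\Phi\in[0,L]^2$. The logarithmic growth in Theorem 2 therefore comes entirely from the disorder.
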